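\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Bethe equations for weighted Paley-Wiener spaces]{Bethe equations for weighted Paley-Wiener spaces and the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the eigenvalues attached to the embedding between two power weighted Paley-Wiener spaces, with arbitrary real exponents, satisfy a closed system of explicit equations of Bethe type. Up to scaling, this system has no other increasing solution. The eigenvalues are limits of solutions of its finite truncations, and the eigenfunctions are recovered from them through a Schr\"odinger equation. In particular, the Dirichlet spectrum of the fractional Laplacian of any order, on an interval or a ball, is characterized by a system of equations that involves nothing but the eigenvalues themselves.
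\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prelude}
The Dirichlet eigenvalues $\lambda_1=1.1577\ldots$, $\lambda_2=2.7547\ldots$, $\lambda_3=4.3168\ldots$ of $(-\Delta)^{1/2}$ on $(-1,1)$ govern the Cauchy process killed on leaving the interval \cite{KKMS}. They also give the meson masses in 't Hooft's model for one value of the quark mass \cite{FLZ}. No closed form is known for any of them. The following special case of Theorems \ref{ThmB} and \ref{ThmR} says that they are nevertheless determined by an elementary rule.

\begin{corollary}\label{Cor1}
The Dirichlet eigenvalues of $(-\Delta)^{1/2}$ on $(-1,1)$ form the only increasing sequence of positive numbers such that
\begin{equation*}
\sum_{k\neq j}\frac{(-1)^k}{\lambda_k-\lambda_j}=\frac{1}{2\lambda_j}\quad (j=1,2,3,\ldots)\qquad\text{and}\qquad \sum_{j\geq1}\frac{(-1)^{j-1}}{\lambda_j}=\frac{2}{\pi}.
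\end{equation*}
\end{corollary}

In other words, place a charge $(-1)^k$ at each $\lambda_k$ and a charge $\frac12$ at the origin, with logarithmic interaction. Then all the unit charges are in equilibrium, and this property singles out the spectrum up to a dilation.

\smallskip

Our starting point is the paper of Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa \cite{CGO} on embeddings between weighted Paley-Wiener spaces. When the exponents of the two weights differ by an even integer, they express the norm of the embedding through a determinant of Bessel functions. On the Fourier side, the remaining cases contain nonlocal eigenvalue problems such as the one above. For those problems the literature offers two-sided bounds \cite{DKK,KKMS,KW}, simplicity \cite{FGMP,KW}, and asymptotic formulas and nodal counts \cite{Kw,Z}. For the half-Laplacian on an interval there is also a Baxter equation for a transform of the eigenfunctions, with associated identities for the spectral determinants \cite{BGKT,FLZ,LSS}. We are not aware of an earlier closed system of equations for the eigenvalues in any nonlocal case. Here we find such a system for all real exponents, and prove that it determines the whole spectrum.

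\subsection{Setup}
For $\nu>-1$ let $\mc H_\nu$ be the Hilbert space of entire functions of exponential type at most $1$ with finite norm for the inner product
$$(f,g)_\nu:=\int_\R f(x)\,\overline{g(x)}\,|x|^{2\nu+1}\,\d x.$$
Throughout the paper we assume that
$$\alpha>\beta>-1,\qquad s:=\alpha-\beta.$$
We call $0\neq f\in\mc H_\alpha$ an \emph{eigenfunction} with \emph{eigenvalue} $\lambda$ if
\begin{equation}\label{eig}
(f,g)_\alpha=\lambda\,(f,g)_\beta\qquad\text{for all }g\in\mc H_\alpha.
\end{equation}
The embedding $\mc H_\alpha\subset\mc H_\beta$ is compact (Lemma \ref{LemModel}), so the eigenvalues form a sequence $0<\lambda_1\leq\lambda_2\leq\cdots$ tending to infinity. The numbers $\lambda_j^{-1/2}$ are the singular values of the embedding. In particular, $\lambda_1$ is the constant $(\mathbb{EP}1)(\alpha,\beta\,;d\,;1)$ of \cite{CGO}, which is shown there to be independent of the dimension $d$.

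\subsection{Main results}

\subsubsection{Part I: The equations}
Set
$$b_j:=\frac{1-(-1)^j(2\alpha+1)}{2s},$$
and consider, for a sequence $0<x_1<x_2<\cdots$, the system
\begin{equation}\label{B}
\sum_{k\neq j}(-1)^{k-j}\,\frac{2x_j}{x_j-x_k}=b_j-1\qquad(j=1,2,3,\ldots).
\end{equation}
These series are eventually alternating, and they converge if and only if $x_k\to\infty$. The system is invariant under dilations, and we fix the scale by
\begin{equation}\label{N}
\sum_{j\geq1}\frac{(-1)^{j-1}}{x_j}=\frac{\Gamma(s+\frac12)\,\Gamma(\beta+1)}{2\sqrt{\pi}\,\Gamma(s+1)\,\Gamma(\alpha+s+1)}.
\end{equation}

\begin{theorem}[Bethe equations]\label{ThmB}
The eigenvalues $\lambda_j$ are simple, and their eigenfunctions are alternately even and odd, the first one being even. The sequence $x_j=\lambda_j$ satisfies \eqref{B} and \eqref{N}.
\end{theorem}

When $s=1$ the $\lambda_j$ are the squared positive zeros of the Bessel functions $J_\beta$ and $J_{\beta+1}$. Relations of this kind among Bessel zeros are due to Calogero and Ahmed \cite{AC,Ca}, and Muldoon \cite{Mu} proved a converse for one of them. They come from Bessel's differential equation, which has no direct counterpart for general $s$.

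\subsubsection{Part II: Rigidity}
The central result of the paper is that the equations lose no information.

\begin{theorem}[Rigidity]\label{ThmR}
If $0<x_1<x_2<\cdots$ satisfies \eqref{B}, then there is $c>0$ such that $x_j=c\lambda_j$ for all $j$. If it also satisfies \eqref{N}, then $c=1$.
\end{theorem}

No growth or separation condition is imposed on the sequence. We use this to show that the spectrum can be reached through finite algebraic systems.

\begin{theorem}[Finite systems]\label{ThmF}
For $N\geq2$ consider the equations \eqref{B} with $1\leq j\leq N-1$, together with \eqref{N}, all sums being restricted to indices at most $N$. This system has a solution $0<x^{(N)}_1<\cdots<x^{(N)}_N$. For any choice of such solutions, and every $j$,
$$\lim_{N\to\infty}x^{(N)}_j=\lambda_j.$$
\end{theorem}

\noindent{\sc Remark:} These theorems characterize the eigenvalues but do not express them in closed form. We do not prove a rate of convergence in Theorem \ref{ThmF}, nor uniqueness for the finite systems.

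\subsubsection{Part III: Eigenfunctions and sum rules}
To any sequence $0<x_1<x_2<\cdots$ tending to infinity we attach the functions
\begin{equation}\label{Rphi}
R(\lambda):=\prod_{n\geq1}\frac{1-\lambda/x_{2n}}{1-\lambda/x_{2n-1}},\qquad \phi(a):=a^{\alpha+1/2}R(a^{2s}).
\end{equation}
The product converges because $\sum(1/x_{2n-1}-1/x_{2n})\leq1/x_1$. We regard $\phi$ as a meromorphic function near the half-line $a>0$. In the next two statements $x_j=\lambda_j$, and we write
$$p_n:=\lambda_{2n-1},\qquad a_n:=p_n^{1/2s},\qquad V:=\phi''/\phi.$$

\begin{theorem}[Eigenfunctions]\label{ThmE}
For $z\in\C$ let $\psi(a,z)$ be the solution of
$$-\partial_a^2\psi+V(a)\,\psi=z^2\psi$$
such that $\psi/\phi\to1$ and $\phi^2\,\partial_a(\psi/\phi)\to0$ as $a\to0^+$. Then $\psi(\cdot,z)$ extends meromorphically along $(0,\infty)$, its only possible singularities being simple poles at the points $a_n$. The function
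$$z\mapsto\operatorname*{Res}_{a=a_n}\psi(a,z/a_n)$$
is an eigenfunction with eigenvalue $\lambda_{2n-1}$.
\end{theorem}

The odd eigenfunctions are $z$ times the even eigenfunctions for $(\alpha+1,\beta+1)$, so they are covered as well. The case $n=1$ describes the extremizer of the embedding.

\begin{theorem}[Sum rules]\label{ThmS}
Let $\zeta_k:=\sum_j\lambda_j^{-k}$ and $\eta_k:=\sum_j(-1)^{j-1}\lambda_j^{-k}$.
\begin{itemize}
\item[(i)] For every integer $k>1/(2s)$ the sum $\zeta_k$ is finite and
$$(2sk-1)\,\zeta_k=(2\alpha+1)\,\eta_k+2s\sum_{i=1}^{k-1}\eta_i\,\eta_{k-i}.$$
\item[(ii)] If $s>\frac12$, then $V(a)=(\alpha^2-\frac14)a^{-2}-2\,\partial_a^2\sum_m\log(1-a^{2s}/p_m)$ and, for every $n$,
$$\sum_{m\neq n}\frac{p_n\big(p_n^2+(s+2)(2s-1)p_np_m+(s-1)(2s-1)p_m^2\big)}{(p_n-p_m)^3}=\frac{(s-1)^2-\alpha^2}{4s}.$$
\item[(iii)] If $s=\frac12$, then $V(a)=(\alpha^2-\frac14)a^{-2}+2/(\pi a)+2\sum_m(a-p_m)^{-2}$ and, for every $n$,
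$$\sum_{m\neq n}\frac{1}{(p_m-p_n)^3}=\frac{1}{2\pi p_n^2}+\frac{4\alpha^2-1}{8p_n^3}.$$
\end{itemize}
\end{theorem}

Thus, for $s\geq\frac12$, the eigenvalues of one parity satisfy a closed system by themselves. The system in (ii) is an infinite version, without the linear term, of the equations for the ``monster potentials'' of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. The one in (iii) describes an equilibrium of Calogero-Moser particles in an external field; compare \cite{AMM}.

\smallskip

\noindent{\sc Remark:} In the situation of Corollary \ref{Cor1}, the values $\pi^2\zeta_2=7\zeta(3)+2$ and $\pi^2\eta_2=7\zeta(3)-2$ were obtained in \cite{FLZ} by a different method. They agree with the relation $\zeta_2=\eta_2+\eta_1^2$ given by (i). The third power sums listed in \cite{FLZ} agree with (i) as well.

\subsection{Application 1: the fractional Laplacian on a ball}
For $s>0$, the Dirichlet fractional Laplacian $(-\Delta)^s$ on the unit ball of $\R^d$ is the operator associated with the form $\|(-\Delta)^{s/2}u\|_{L^2(\R^d)}^2$ on the functions $u\in H^s(\R^d)$ supported in the closed ball. Let $\Lambda_{\ell,1}\leq\Lambda_{\ell,2}\leq\cdots$ be its eigenvalues on functions of the form $P(x)U(|x|^2)$, where $P$ is a fixed solid harmonic of degree $\ell$. When $d=1$ only $\ell=0,1$ occur.

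\begin{corollary}\label{CorBall}
Let $s>0$, $d\geq1$ and $\ell\geq0$, with $\ell=0$ if $d=1$. The sequence
$$\Lambda_{\ell,1},\ \Lambda_{\ell+1,1},\ \Lambda_{\ell,2},\ \Lambda_{\ell+1,2},\ \ldots$$
is strictly increasing, and it is the only increasing positive solution of \eqref{B} and \eqref{N} with $\beta=\ell+\frac d2-1$ and $\alpha=\beta+s$.
\end{corollary}

Indeed, by Bochner's relation \cite[Chapter IV, Theorem 3.10]{SW}, the Fourier transform (with kernel $e^{-ix\cdot\xi}$) of $P(x)U(|x|^2)$ is a constant multiple of $P(\xi)\,\mc F_\beta U(|\xi|)$, with $\mc F_\beta$ as in \eqref{Hankel}. In polar coordinates the eigenvalue problem becomes \eqref{eig} on even functions. Raising $\ell$ by one amounts to passing to odd functions, by \S\ref{SecModel}. Corollary \ref{Cor1} is the case $d=1$, $s=\frac12$. The case $s=2$ is the clamped beam or plate.

\subsection{Application 2: the monotone delta majorant}
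Let $(\mathbb{EP}2)(d\,;\delta)$ be the infimum of $\int_{\R^d}F$ over entire functions $F$ of exponential type at most $2\delta$ that are non-negative and radially non-increasing on $\R^d$, with $F(0)\geq1$. It is proved in \cite{CGO} that this equals $d^{-1}|\mathbb S^{d-1}|\,\delta^{-d}\lambda_1$ for $(\alpha,\beta)=(\frac d2,0)$, and odd dimensions are left open there. Theorems \ref{ThmB}--\ref{ThmE} make no distinction of parity. For instance, the constant $(\mathbb{EP}2)(1;\pi)$ estimated in \cite{CDQS} equals $2x_1/\pi$, where $(x_j)$ is the only increasing positive sequence with
$$\sum_{k\neq j}\frac{(-1)^k}{x_k-x_j}=\frac1{x_j}\quad(j\geq1),\qquad\sum_{j\geq1}\frac{(-1)^{j-1}}{x_j}=\frac1\pi.$$

\subsection{Sources of the method}
The identity \eqref{P} below is a form of Krein's formula for the variation of a resolvent with the length of the interval \cite{Kr}. In this setting it is also a Pohozaev identity; compare \cite{RS}. The relations \eqref{Toda} are of the type studied by Burchnall and Chaundy \cite{BC} and by Adler and Moser \cite{AM}. Their link with finite equilibria of charges of both signs is well known; see \cite{Lo}. Related integrable equations for deformed Bessel determinants appear in \cite{DS,Ru}. For the half-Laplacian on an interval, the quotient of the odd and even spectral determinants was related to a solution of an inhomogeneous problem in \cite{FLZ}. The local argument of \S\ref{SecMero} is the usual one for potentials with trivial monodromy \cite{DG}.

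What is specific to our problem is homogeneity. It merges the exponential type and the spectral parameter into a single variable, so that the poles of a Schr\"odinger potential become the eigenvalues. For the converse, we build from an arbitrary solution of \eqref{B} an operator valued Stieltjes function. Homogeneity then forces its inverse to be entire, and hence affine.

\subsection{Notation}
We write $\theta:=\lambda\,\d/\d\lambda$ and $(\nu)_k:=\nu(\nu+1)\cdots(\nu+k-1)$. For $\lambda=re^{i\vartheta}$ with $0<\vartheta<2\pi$ we set $\sigma=\sigma(\lambda):=\sin(\vartheta/2)$. The space $L^2((0,1),t^\nu\d t)$ is denoted by $L^2_\nu$, and its inner product by $\langle\cdot,\cdot\rangle_\nu$.

\section{Preliminaries}

\subsection{A model on the unit interval}\label{SecModel}
Even and odd functions are orthogonal for both inner products in \eqref{eig}, so the problem splits according to parity. Multiplication by $z$ maps the even part of $\mc H_{\nu+1}$ isometrically onto the odd part of $\mc H_\nu$. Hence the odd eigenvalues for $(\alpha,\beta)$ are the even eigenvalues for $(\alpha+1,\beta+1)$.

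For $\nu>-1$ let $A_\nu(z):=\sum_{k\geq0}(-z^2/4)^k/(k!\,(\nu+1)_k)$ and $B_\nu:=-A_\nu'$, and define
\begin{equation}\label{Hankel}
\mc F_\nu u(z):=\frac{1}{2^{\nu+1}\Gamma(\nu+1)}\int_0^1u(t)\,A_\nu(z\sqrt t)\,t^\nu\,\d t.
\end{equation}
By \cite[Section 5]{HV}, recalled in \cite[\S2.2]{CGO}, the reproducing kernel of $\mc H_\nu$ is
$$\frac{B_\nu(z)A_\nu(\overline w)-A_\nu(z)B_\nu(\overline w)}{2^{2\nu+1}\,\Gamma(\nu+1)^2\,(z-\overline w)}.$$
By Lommel's integral, its even part equals $(2^{\nu+1}\Gamma(\nu+1))^{-2}\int_0^1A_\nu(z\sqrt t)A_\nu(\overline w\sqrt t)\,t^\nu\d t$. Since polynomials are dense in $L^2_\nu$, the map $\mc F_\nu$ is unitary from $L^2_\nu$ onto the even part of $\mc H_\nu$. We shall use the operators
$$\mc Iu(y):=\frac{2^{-s}}{\Gamma(s)}\int_y^1(t-y)^{s-1}u(t)\,\d t,\qquad \mc J_\alpha w(t):=\frac{2^{-s}}{\Gamma(s)}\int_0^1(1-v)^{s-1}v^\beta\,w(tv)\,\d v,$$
and $M_\alpha:=\mc J_\alpha\mc I$.

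\begin{lemma}\label{LemModel}
The operator $\mc I:L^2_\alpha\to L^2_\beta$ is compact, its adjoint is $\mc J_\alpha$, and $\mc F_\alpha=\mc F_\beta\mc I$. The even eigenvalues are the reciprocals of the eigenvalues of $M_\alpha$ on $L^2_\alpha$, and the $n$-th one depends continuously on $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Under the natural identifications of $L^2_\alpha$ and $L^2_\beta$ with $L^2(0,1)$, the operator $\mc J_\alpha$ becomes
$$w\mapsto t^{s/2}\int_0^1h(v)\,w(tv)\,\d v,\qquad h(v)=\frac{2^{-s}}{\Gamma(s)}(1-v)^{s-1}v^{\beta/2}.$$
For any $h$, such an operator has norm at most $\int_0^1|h(v)|v^{-1/2}\d v$, and it is Hilbert-Schmidt if $h$ is bounded. Hence ours is compact and depends continuously on $(\alpha,\beta)$ in norm. Fubini's theorem gives $\mc J_\alpha^*=\mc I$. Termwise integration gives Sonine's formula
$$\mc J_\alpha\Big[\frac{A_\beta(z\sqrt{\,\cdot\,})}{2^{\beta+1}\Gamma(\beta+1)}\Big](t)=\frac{A_\alpha(z\sqrt t)}{2^{\alpha+1}\Gamma(\alpha+1)},$$
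and so $\mc F_\alpha=\mc F_\beta\mc I$. Thus $\mc I$ represents the embedding on even functions. In particular $M_\alpha=\mc I^*\mc I$ is injective, and the remaining claims follow.
\end{proof}

\subsection{Stieltjes functions}
Let $\mc S$ be the class of functions $F(\lambda)=c_0+\sum_nc_n/(p_n-\lambda)$, where $c_n\geq0$, the $p_n$ are positive with no finite accumulation point, and $\sum c_n/p_n<\infty$. A non-constant $F\in\mc S$ has only real simple zeros. For $F\in\mc S$ and $r=|\lambda|$ we have
\begin{equation}\label{sector}
\sigma F(-r)\leq|F(\lambda)|\leq\sigma^{-1}F(-r),\qquad|\theta F(\lambda)|\leq\sigma^{-2}F(-r).
\end{equation}
Indeed, with $\omega=(\vartheta-\pi)/2$, the number $e^{-i\omega}(p-\lambda)=pe^{-i\omega}+re^{i\omega}$ has real part $(p+r)\sigma$ and modulus at most $p+r$. This gives the upper bounds. It also gives ${\rm Re}\,(e^{i\omega}F(\lambda))\geq\sigma F(-r)$.

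The partial products of $R$ in \eqref{Rphi} belong to $\mc S$, because their zeros and poles interlace. Therefore the first two inequalities in \eqref{sector} hold for $R$. Grouping the factors in two ways, we also get
\begin{equation}\label{Rneg}
(1+r/x_1)^{-1}\leq R(-r)\leq1.
\end{equation}

\begin{lemma}\label{LemPF}
Let $F$ be meromorphic in $\C$, with principal parts $c_n/(p_n-\lambda)$, where $p_n>0$ and $c_n\geq0$. Suppose that $F\geq0$ on the negative axis and that $|F|\leq C\sigma^{-N}$ off $[0,\infty)$, for some $N\in\mathbb N$. Then $F\in\mc S$. More precisely,
$$F(\lambda)=F(0)+\sum_n\frac{c_n}{p_n}\,\frac{\lambda}{p_n-\lambda},\qquad\sum_n\frac{c_n}{p_n}\leq F(0).$$
\end{lemma}

\begin{proof}
Fix $\lambda<0$ and integrate $F(w)(1-w/r)^N\lambda/(w(w-\lambda))$ over a large circle $|w|=r$ avoiding the poles. On this circle $|1-w/r|=2\sigma(w)$, so the integral is $O(1/r)$. Hence
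$$F(\lambda)(1-\lambda/r)^N=F(0)+\sum_{p_n<r}(1-p_n/r)^N\,\frac{c_n}{p_n}\,\frac{\lambda}{p_n-\lambda}+O(1/r).$$
Monotone convergence gives the expansion for $\lambda<0$. Letting $\lambda\to-\infty$ gives the inequality, and the expansion extends by analyticity.
\end{proof}

\subsection{The equations as residue conditions}

\begin{lemma}\label{LemRes}
A sequence $0<x_1<x_2<\cdots$ tending to infinity satisfies \eqref{B} if and only if neither $\phi^2$ nor $\phi^{-2}$ has a non-zero residue on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\epsilon=(-1)^{j-1}$. In the variable $\lambda=a^{2s}$,
$$\phi^{2\epsilon}\,\d a=\frac1{2s}\,\lambda^{b_j-1}\prod_k(1-\lambda/x_k)^{-2(-1)^{k-j}}\,\d\lambda.$$
This has a double pole at $x_j$. The residue vanishes exactly when the product of all the other factors has zero logarithmic derivative at $x_j$. That is the $j$-th equation in \eqref{B}.
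\end{proof}

\subsection{An averaging operator}\label{SecAv}
For $c>0$ set
$$\mc A_cF(\lambda):=\int_0^1F(\lambda v^s)\,v^{c-1}\,\d v.$$
On power series, $\mc A_c$ divides the $n$-th coefficient by $c+sn$, so it is the inverse of $c+s\theta$. Moreover, for small $a>0$,
\begin{equation}\label{prim}
a^{2c}\,\mc A_cF(a^{2s})=2\int_0^aF(b^{2s})\,b^{2c-1}\,\d b.
\end{equation}
Suppose that $F$ is meromorphic in $\C$ with all its poles on $(0,\infty)$, and that the integrand in \eqref{prim} has no residues. Then its primitive is single-valued near each pole. Hence $\mc A_cF$ extends meromorphically to $\C$, with the order of each pole lowered by one.

\section{The Bethe equations: proof of Theorem \ref{ThmB}}\label{SecB}

In \S\ref{SecComm}--\S\ref{SecDiv} we keep $s$ fixed and let $\alpha$ vary. Note that $\mc I$ does not depend on $\alpha$. A superscript $+$ refers to the parameters $(\alpha+1,\beta+1)$.

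\subsection{Two commutation relations}\label{SecComm}
Let $W$ be the Banach space of absolutely continuous functions on $[0,1]$. Put $\kappa(y):=2^{-s}(1-y)^{s-1}/\Gamma(s)$ and $\mu_\alpha:=\mc J_\alpha\kappa$. The operators $\mc I$ and $\mc J_{\alpha+1}$ are bounded on $L^1(0,1)$, and for $u\in W$ Fubini's theorem gives
$$(\mc Iu)'=\mc I(u')-u(1)\kappa,\qquad(\mc J_\alpha u)'=\mc J_{\alpha+1}(u').$$
Hence $M_\alpha$ is bounded on $W$. Writing $y=t-(t-y)$ in the integral for $y\,\mc I(u')(y)$ and integrating by parts, we get $y(\mc Iu)'=\mc I(tu')+s\,\mc Iu-u(1)\kappa$. We also have $t(\mc J_\alpha w)'=\mc J_\alpha(yw')$. Therefore
\begin{align}
t\,(M_\alpha u)'&=M_\alpha(tu')+sM_\alpha u-u(1)\,\mu_\alpha,\label{C1}\\
(M_\alpha u)'&=M_{\alpha+1}(u')-u(1)\,\mu_{\alpha+1}.\label{C2}
\end{align}
Write $[u,v]_\alpha:=\int_0^1uv\,t^\alpha\d t$. For $u\in L^1(t^\alpha\d t)$ and $v\in W$, Fubini's theorem yields
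\begin{equation}\label{sym}
[M_\alpha u,v]_\alpha=[u,M_\alpha v]_\alpha,\qquad[\mu_\alpha,v]_\alpha=[\kappa,\mc Iv]_\beta=M_\alpha v(1).
\end{equation}

\subsection{Bilinear identities}
For small $|\lambda|$ and integers $j,k\geq0$ define, by a Neumann series in $W$,
$$u_k:=(1-\lambda M_\alpha)^{-1}t^k,\qquad\Phi_k(\lambda):=u_k(1),\qquad K_{jk}(\lambda):=[u_j,t^k]_\alpha.$$
By \eqref{sym} we have $K_{jk}=K_{kj}$, $\theta K_{jk}=\lambda[M_\alpha u_j,u_k]_\alpha$ and $\lambda[\mu_\alpha,u_k]_\alpha=\Phi_k-1$. From \eqref{C1} and \eqref{C2},
\begin{align*}
(1-\lambda M_\alpha)(tu_j')&=jt^j+s\lambda M_\alpha u_j-\lambda\Phi_j\,\mu_\alpha,\\
(1-\lambda M_{\alpha+1})(u_j')&=jt^{j-1}-\lambda\Phi_j\,\mu_{\alpha+1}.
\end{align*}
Pair the first line with $u_k$ in $[\cdot,\cdot]_\alpha$, and the second with $u_k^+$ in $[\cdot,\cdot]_{\alpha+1}$. In both cases the left-hand side gives
$$\int_0^1u_j'\,t^{\alpha+1+k}\,\d t=\Phi_j-(\alpha+1+k)K_{jk}.$$
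We obtain
\begin{align}
\Phi_j\Phi_k&=(\alpha+1+j+k+s\theta)\,K_{jk},\label{P}\\
\Phi_j\Phi_k^+&=(\alpha+1+k)\,K_{jk}+j\,K^+_{j-1,k},\label{I}
\end{align}
where the last term is absent if $j=0$. Set $R_\alpha:=\Phi_0$ and $G_\alpha:=(\alpha+1)K_{00}$. Both equal $1$ at the origin, and the case $j=k=0$ reads
\begin{equation}\label{Toda}
R_\alpha^2=G_\alpha+\frac{s}{\alpha+1}\,\theta G_\alpha,\qquad R_\alpha R_{\alpha+1}=G_\alpha.
\end{equation}

\subsection{Zeros and poles}\label{SecDiv}
By the spectral theorem for $M_\alpha$, the function $G_\alpha$ extends to a non-constant member of $\mc S$. Let $P_\alpha$ be its set of poles. Since $\mc F_\alpha u(0)$ is a non-zero multiple of $\langle u,1\rangle_\alpha$, the set $P_\alpha$ consists of the eigenvalues that have an even eigenfunction not vanishing at the origin.

The function $L_\alpha:=G_\alpha+\frac{s}{\alpha+1}\theta G_\alpha$ is meromorphic in $\C$, with a double pole at each point of $P_\alpha$ and no other poles. By \eqref{Toda},
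$$L_\alpha L_{\alpha+1}=G_\alpha^2\qquad\text{in }\C.$$
Comparing orders of poles we find that
\begin{equation}\label{disj}
P_\alpha\cap P_{\alpha+1}=\emptyset,
\end{equation}
and then that $L_\alpha$ vanishes on $P_{\alpha+1}$. The zeros of $G_\alpha$ are simple and different from $0$, so none of them is a zero of $L_\alpha$. Hence every zero of $L_\alpha$ is a pole of $L_{\alpha+1}$, and is exactly double. It follows that $L_\alpha$ has a meromorphic square root. Thus $R_\alpha$ extends meromorphically to $\C$, with simple poles on $P_\alpha$, simple zeros on $P_{\alpha+1}$, and no other zeros or poles.

We claim that no even eigenfunction $f$ vanishes at the origin. If $f=z^2g$, then $g$ is an even eigenfunction with the same eigenvalue for both $(\alpha+1,\beta+1)$ and $(\alpha+2,\beta+2)$. To see this, test \eqref{eig} against $h\in\mc H_{\alpha+1}$ and against $z^2h$ with $h\in\mc H_{\alpha+2}$, respectively. Iterating, a zero of order $2m\geq2$ would place the eigenvalue in $P_{\alpha+2m-1}\cap P_{\alpha+2m}$, contradicting \eqref{disj}. The claim follows.

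Consequently the even eigenvalues $p_1<p_2<\cdots$ are simple and make up $P_\alpha$. The odd eigenvalues $q_1<q_2<\cdots$ are simple and make up $P_{\alpha+1}$.

\subsection{Interlacing and the product formula}
By Lemma \ref{LemModel} and \eqref{disj}, each difference $p_n-q_m$ is continuous and never zero on the connected set $\{\alpha>\beta>-1\}$. For $(\alpha,\beta)=(\frac12,-\frac12)$, problem \eqref{eig} is the Fourier transform of the Dirichlet problem for $-u''$ on $(-1,1)$. There $p_n=(n-\frac12)^2\pi^2$ and $q_n=n^2\pi^2$. Therefore
$$p_1<q_1<p_2<q_2<\cdots$$
for all parameters, which proves the first sentence of Theorem \ref{ThmB}.

Let $R$ be the product \eqref{Rphi} with $x_j=\lambda_j$. Then $E:=R_\alpha/R$ is entire and has no zeros. By \eqref{sector} we have $|R_\alpha|^2=|L_\alpha|\leq C\sigma^{-2}$, and so \eqref{Rneg} gives $|E(\lambda)|\leq C(1+|\lambda|)\sigma^{-2}$. The maximum principle for $E(w)(1-w/r)^2$ on $|w|\leq r$ shows that $|E(w)|\leq C'(1+r)$ for $|w|\leq r/2$. Hence $E$ is a polynomial without zeros, and $R_\alpha=R$.

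\subsection{Conclusion}
Let $X(a):=a^{2\alpha+2}G_\alpha(a^{2s})$. Then \eqref{Toda} says that
$$X'=(2\alpha+2)\,\phi^2,\qquad X=\phi\,\phi^+.$$
The first identity shows that $\phi^2$ has no residues, and the same holds for $(\phi^+)^2$. At a zero $b$ of $\phi$ the function $\phi^+$ has a simple pole, so $X(b)\neq0$ and $X(a)=X(b)+O((a-b)^3)$. Hence $\phi^{-2}=(\phi^+)^2/X^2$ has no residue at $b$. By Lemma \ref{LemRes}, the eigenvalues satisfy \eqref{B}. Finally,
$$\sum_j\frac{(-1)^{j-1}}{\lambda_j}=R'(0)=(M_\alpha1)(1)=\frac{4^{-s}}{\Gamma(s)\Gamma(s+1)}\int_0^1(1-v)^{2s-1}v^\beta\,\d v,$$
and the duplication formula turns this into \eqref{N}.

\section{Rigidity: proof of Theorem \ref{ThmR}}\label{SecR}

Let $(x_j)$ be any increasing positive solution of \eqref{B}, with $R$ and $\phi$ as in \eqref{Rphi}. In this section $p_n:=x_{2n-1}$ and $a_n:=p_n^{1/2s}$. We \emph{define} $\Phi_0:=R$ and, recursively,
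\begin{equation}\label{rec}
K_{jk}:=\mc A_{\alpha+1+j+k}(\Phi_j\Phi_k),\qquad\Phi_k:=k(k+\alpha)\,R\;\mc A_k\big(K_{0,k-1}/R^2\big)\quad(k\geq1).
\end{equation}
These functions are holomorphic in $\C\setminus[x_1,\infty)$ and real on the negative axis. By induction,
$$\Phi_k(0)=1,\qquad K_{jk}(0)=\frac1{\alpha+1+j+k}=\langle t^j,t^k\rangle_\alpha,$$
and the numbers $K_{jk}'(0)$ depend only on $j,k,\alpha,s$ and $R'(0)$. Our goal is to show that these numbers determine $R$.

\subsection{Meromorphic continuation}\label{SecMero}
Put $\psi_k(a):=a^{\alpha+1/2+2k}\Phi_k(a^{2s})$, so that $\psi_0=\phi$. By \eqref{prim}, the recursion \eqref{rec} reads
\begin{equation}\label{reca}
a^{2(\alpha+1+j+k)}K_{jk}(a^{2s})=2\int_0^a\psi_j\psi_k,\qquad\frac{\psi_k(a)}{\phi(a)}=4k(k+\alpha)\int_0^a\frac{1}{\phi(b)^2}\Big(\int_0^b\phi\,\psi_{k-1}\Big)\d b.
\end{equation}
We claim that each $\Phi_k$ is meromorphic in $\C$, holomorphic off $\{p_n\}$, and that
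\begin{equation}\label{loc}
\psi_k(a)=\frac{\text{const}}{a-a_n}+O(a-a_n)\qquad\text{near each }a_n.
\end{equation}
For $k=0$ this follows from Lemma \ref{LemRes}. The same lemma gives $\phi(a)=c(a-b)+O((a-b)^3)$, with $c\neq0$, at each zero $b$ of $\phi$.

Assume the claim for $k-1$. By \eqref{loc}, the product $\phi\psi_{k-1}$ has no residues. So, by \S\ref{SecAv}, $K_{0,k-1}$ is meromorphic in $\C$ and $Y:=\int_0^a\phi\psi_{k-1}$ has at most simple poles at the $a_n$. Near a zero $b$ of $\phi$ we have $Y=Y(b)+O((a-b)^2)$. Hence $Y/\phi^2$ has no residue at $b$, its primitive has at most a simple pole there, and $\psi_k$ is regular at $b$. Near $a_n$ we have $Y/\phi^2=O(a-a_n)$. Hence $\psi_k/\phi=\text{const}+O((a-a_n)^2)$, which gives \eqref{loc}. By \S\ref{SecAv} again, the claim is proved.

It follows that no product $\psi_j\psi_k$ has residues. Thus every $K_{jk}$ is meromorphic in $\C$, with at most simple poles at the $p_n$. Define real numbers $\gamma_{nk}$ by the first of the following formulas for the principal parts at $p_n$. The second one follows from $(\alpha+1+j+k+s\theta)K_{jk}=\Phi_j\Phi_k$:
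\begin{equation}\label{pp}
\Phi_k=\frac{\sqrt s\,p_n\gamma_{nk}}{p_n-\lambda}+O(1),\qquad K_{jk}=\frac{p_n\,\gamma_{nj}\gamma_{nk}}{p_n-\lambda}+O(1).
\end{equation}

\subsection{Growth estimates}
By \eqref{sector} and \eqref{Rneg} we have $|R|\leq\sigma^{-1}$. Since $\sigma$ is constant along rays, $|K_{00}|\leq C\sigma^{-2}$. Also $K_{00}>0$ on the negative axis, so $K_{00}\in\mc S$ by \eqref{pp} and Lemma \ref{LemPF}. The last inequality in \eqref{sector}, with $\sigma=1$, now gives
\begin{equation}\label{key}
R(-r)^2=(\alpha+1+s\theta)K_{00}(-r)\geq(\beta+1)\,K_{00}(-r).
\end{equation}
We claim that there are constants $C_k$ and $N_k$ such that
\begin{equation}\label{growth}
|\Phi_k(\lambda)|\leq C_k\,\sigma^{-N_k}R(-|\lambda|).
\end{equation}
For $k=0$ this is \eqref{sector}. If it holds for $k-1$ then, with $r=|\lambda|$ and suitable constants,
$$|K_{0,k-1}(\lambda)|\leq C\sigma^{-N}\int_0^1R(-rv^s)^2\,v^\alpha\,\d v=C\sigma^{-N}K_{00}(-r)\leq C'\sigma^{-N-2}\,|R(\lambda)|^2,$$
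by \eqref{key} and \eqref{sector}. Inserting this in \eqref{rec} proves \eqref{growth}. In particular, every $K_{jk}$ is bounded by a constant times a power of $\sigma^{-1}$.

\subsection{An operator valued Stieltjes function}
For $\lambda<0$ define a linear map $T_\lambda$ from polynomials to $L^2_\alpha$ by
$$T_\lambda t^k:=t^k\,\Phi_k(\lambda t^s).$$
Then $\langle T_\lambda t^j,T_\lambda t^k\rangle_\alpha=K_{jk}(\lambda)$. Let $w=\sum w_kt^k$ be a real polynomial, and set $F_w:=\sum w_jw_kK_{jk}$ and $\gamma_n(w):=\sum w_k\gamma_{nk}$. Then $F_w(\lambda)=\|T_\lambda w\|^2\geq0$ for $\lambda<0$, and $F_w(0)=\|w\|^2$. By \eqref{pp} and \eqref{growth}, Lemma \ref{LemPF} applies and gives
$$F_w(\lambda)=\|w\|^2+\sum_n\frac{\lambda}{p_n-\lambda}\,\gamma_n(w)^2,\qquad\sum_n\gamma_n(w)^2\leq\|w\|^2.$$
Hence there are real functions $e_n\in L^2_\alpha$ with $\gamma_{nk}=\langle t^k,e_n\rangle_\alpha$ and $\sum_n|\langle u,e_n\rangle_\alpha|^2\leq\|u\|^2$ for all $u\in L^2_\alpha$. Define
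\begin{equation}\label{S}
S(\lambda):=1+\sum_n\frac{\lambda}{p_n-\lambda}\,\langle\,\cdot\,,e_n\rangle_\alpha\,e_n.
\end{equation}
The coefficients tend to zero, so the series converges in operator norm, locally uniformly off $\{p_n\}$. Thus $S-1$ is holomorphic there, with compact values. By polarization,
$$\langle S(\lambda)t^j,t^k\rangle_\alpha=K_{jk}(\lambda).$$
For $\lambda<0$ we have $p_1/(p_1-\lambda)\leq S(\lambda)\leq1$. Therefore $T_\lambda$ extends to a bounded injective operator on $L^2_\alpha$ with closed range, and $S(\lambda)=T_\lambda^*T_\lambda$.

\subsection{Completeness}
We now show that $T_\lambda$ is onto. Fix $\lambda<0$ and write $\varphi_k:=T_\lambda t^k$. The function $\varphi:=\varphi_0=R(\lambda t^s)$ is continuous and positive on $[0,1]$. By \eqref{rec},
\begin{equation}\label{rect}
\varphi_k(t)=k(k+\alpha)\,\varphi(t)\int_0^t\frac{1}{y^{\alpha+1}\varphi(y)^2}\int_0^y\varphi(\tau)\varphi_{k-1}(\tau)\,\tau^\alpha\,\d\tau\,\d y.
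\end{equation}
The operator
$$\mc Bu(y):=\frac{1}{y^{(\alpha+1)/2}\varphi(y)}\int_0^y\varphi(\tau)u(\tau)\,\tau^\alpha\,\d\tau$$
is injective and Hilbert-Schmidt from $L^2_\alpha$ to $L^2(0,1)$. So $\mc G:=\mc B^*\mc B$ is compact, positive and injective. Explicitly,
$$\mc Gu(t)=\varphi(t)\int_t^1\frac{1}{y^{\alpha+1}\varphi(y)^2}\int_0^y\varphi(\tau)u(\tau)\,\tau^\alpha\,\d\tau\,\d y.$$
By \eqref{rect}, $\mc G\varphi_{k-1}$ is a linear combination of $\varphi$ and $\varphi_k$. Hence the range of $T_\lambda$ is invariant under $\mc G$, and so is its orthogonal complement.

If this complement were non-trivial, it would contain some $u\neq0$ with $\mc Gu=\varrho u$ and $\varrho>0$. The functions $U:=u/\varphi$ and $Z(t):=\int_0^t\varphi u\,\tau^\alpha\d\tau$ would solve the linear system
$$\varrho\,U'=-t^{-\alpha-1}\varphi^{-2}Z,\qquad Z'=t^\alpha\varphi^2\,U$$
on $(0,1]$, with $U(1)=0$ and $Z(1)=\langle u,\varphi\rangle_\alpha=0$. This forces $u=0$, a contradiction. Thus $T_\lambda$ is invertible.

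\subsection{Homogeneity}
From \eqref{S},
\begin{equation}\label{ImS}
{\rm Im}\,\langle S(\lambda)u,u\rangle_\alpha={\rm Im}\,\lambda\,\sum_n\frac{p_n}{|p_n-\lambda|^2}\,|\langle u,e_n\rangle_\alpha|^2.
\end{equation}
If $\lambda$ is not real and $S(\lambda)u=0$, then all $\langle u,e_n\rangle_\alpha$ vanish, and so $u=S(\lambda)u=0$. By the Fredholm alternative, $S(\lambda)$ is invertible. It is also invertible for real $\lambda\leq0$. The analytic Fredholm theorem \cite[Theorem VI.14]{RSi}, applied on $\C\setminus\{p_n\}$, shows that
$$H(\lambda):=S(\lambda)^{-1}$$
is holomorphic outside a closed countable set $\Sigma\subset(0,\infty)$.

For $0<\rho<1$ let $D_\rho u(t):=\rho^{(\alpha+1)/2}u(\rho t)$. This operator restricts to $(0,\rho)$ and rescales, so $D_\rho D_\rho^*=1$ on $L^2_\alpha$. Checking on monomials, we see that $D_\rho T_\lambda=T_{\rho^s\lambda}D_\rho$, and hence $D_\rho T_\lambda^{-1}=T_{\rho^s\lambda}^{-1}D_\rho$. Since $H(\lambda)=T_\lambda^{-1}(T_\lambda^{-1})^*$, we obtain
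\begin{equation}\label{cov}
H(\lambda)=D_\rho\,H(\rho^{-s}\lambda)\,D_\rho^*
\end{equation}
for $\lambda<0$. By analyticity, \eqref{cov} holds for all $\lambda\notin(0,\infty)$. Given $\lambda_*>0$, choose $\rho$ with $\rho^{-s}\lambda_*\notin\Sigma$. Then the right-hand side of \eqref{cov} is holomorphic near $\lambda_*$. We conclude that $H$ extends to an entire function.

\subsection{Conclusion}
Fix $u\in L^2_\alpha$. The entire function $h(\lambda):=\langle H(\lambda)u,u\rangle_\alpha=\sum h_n\lambda^n$ is real on the real axis. With $v=H(\lambda)u$ we have $h(\lambda)=\langle v,S(\lambda)v\rangle_\alpha$, so ${\rm Im}\,h\leq0$ in the upper half-plane by \eqref{ImS}. From
$$h_nr^n=\frac2\pi\int_0^\pi{\rm Im}\,h(re^{i\vartheta})\,\sin n\vartheta\,\d\vartheta\qquad(n\geq1)$$
and $|\sin n\vartheta|\leq n\sin\vartheta$ we get $|h_n|r^n\leq n|h_1|r$ for all $r>0$. Thus $h$ is affine. Since $u$ is arbitrary, $H$ is affine, that is,
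$$S(\lambda)=\big(1-\lambda S'(0)\big)^{-1}.$$

The operator $S'(0)$ is determined by the numbers $K_{jk}'(0)$, and hence by $R'(0)$. So $R'(0)$ determines $K_{00}$, then $R^2=(\alpha+1+s\theta)K_{00}$, and then the sequence $(x_j)$. In other words, two increasing positive solutions of \eqref{B} with the same value of
$$R'(0)=\sum_j\frac{(-1)^{j-1}}{x_j}>0$$
coincide. By Theorem \ref{ThmB}, the sequences $(c\lambda_j)$ with $c>0$ are solutions, and they attain every positive value of this sum exactly once. Theorem \ref{ThmR} follows.

\section{Finite systems: proof of Theorem \ref{ThmF}}

\subsection{Reformulation}
Let $0<x_1<\cdots<x_N$. Put $y_j:=\log x_j$ and $g_m:=y_{m+1}-y_m$, with $y_0=-\infty$ and $y_{N+1}=\infty$. Let $h(y):=2/(e^y-1)$, and let $\epsilon_m$ be $1$ for $m$ odd and $0$ for $m$ even. Add the first $m$ truncated equations \eqref{B}. The terms with $j,k\leq m$ contribute $\sum_{j\neq k}(-1)^{k-j}=\epsilon_m-m$. Hence the equations with $j\leq N-1$ are equivalent to
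\begin{equation}\label{flux}
F_m:=\sum_{j\leq m<k\leq N}(-1)^{k-j-1}h(y_k-y_j)=f_m:=\frac{m+\epsilon_m(2\beta+1)}{2s}\qquad(1\leq m\leq N-1).
\end{equation}
The numbers $f_m$ are positive and comparable to $m$. The $F_m$ are continuous functions of $g_1,\ldots,g_{N-1}$.

Since $h(y_k-y_j)=\int_{-\infty}^{y_j}\int_{y_k}^\infty h''(v-u)\,\d v\,\d u$, we have
$$F_m=\iint\xi_-(u)\,\xi_+(v)\,h''(v-u)\,\d v\,\d u,$$
where
$$\xi_-:=\sum_{j\leq m}(-1)^{m-j}\,\mathbf 1_{(-\infty,y_j)},\qquad\xi_+:=\sum_{m<k\leq N}(-1)^{k-m-1}\,\mathbf 1_{(y_k,\infty)}.$$
Both functions take only the values $0$ and $1$, and they equal $1$ on $(y_{m-1},y_m)$ and $(y_{m+1},y_{m+2})$, respectively. The function $h''$ is positive and decreasing, and $h''(y)\geq c_0y^{-3}$ on $(0,1]$ for some $c_0>0$. In particular,
\begin{equation}\label{up}
F_m\leq h(g_m)\leq2/g_m.
\end{equation}

Let $c\in(0,1]$ be a lower bound for all the ratios $f_m/f_{m+1}$ and $f_{m+1}/f_m$. Suppose that $m$ minimizes $f_mg_m$ over $1\leq m\leq N-1$. Then $g_{m\pm1}\geq cg_m$. Restricting the double integral to a square of side $cg_m$ gives $F_m\geq(cg_m)^2h''(3g_m)$, which is at least $c^2c_0/(27g_m)$ when $3g_m\leq1$. Hence there is $\delta\in(0,1)$, independent of $N$, such that
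\begin{equation}\label{low}
f_mg_m=\min_if_ig_i\leq\delta\quad\Longrightarrow\quad F_m>f_m.
\end{equation}

\subsection{Existence}
Consider the box defined by $\delta\leq f_mg_m\leq3$ for $1\leq m\leq N-1$. By \eqref{low} and \eqref{up}, the function $F_m-f_m$ is positive on the face $f_mg_m=\delta$ and negative on the face $f_mg_m=3$. The Poincar\'e-Miranda theorem provides a solution of \eqref{flux}. The truncated sum in \eqref{N} is positive, so a dilation achieves the normalization.

\subsection{Convergence}
By \eqref{up} and \eqref{low}, every solution satisfies $\delta/f_m\leq g_m\leq2/f_m$ for all $m<N$. Put $\tilde x^{(N)}_j:=x^{(N)}_j/x^{(N)}_1$. Any subsequence has a further subsequence along which $\tilde x^{(N)}_j\to\tilde x_j$ for each $j$, with $(\tilde x_j)$ strictly increasing.

Since $\sum1/f_m=\infty$, the numbers $\tilde x^{(N)}_k$ tend to infinity with $k$, uniformly in $N\geq k$. The tails of the alternating sums in \eqref{B} and \eqref{N} are bounded by their first terms, so they are uniformly small and we may pass to the limit. Thus $(\tilde x_j)$ solves \eqref{B}, and $\tilde x_j=\lambda_j/\lambda_1$ by Theorem \ref{ThmR}. Passing to the limit in \eqref{N} gives $x^{(N)}_1\to\lambda_1$. As the limit does not depend on the subsequence, the theorem follows.

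\section{Eigenfunctions: proof of Theorem \ref{ThmE}}

We first check that, for $x_j=\lambda_j$, the functions $\Phi_k$ and $K_{jk}$ of Section \ref{SecB} are those of Section \ref{SecR}. The first relation in \eqref{rec} is \eqref{P}. For the second, \eqref{I} and \eqref{Toda} give
$$R\,\Phi^+_{k-1}=(\alpha+k)K_{0,k-1},\qquad\frac{\Phi_k}{R}\,G_\alpha=\Phi_kR^+=(\alpha+1)K_{k0}+kK^+_{k-1,0}.$$
Apply $\alpha+1+k+s\theta$ to the last identity. Using \eqref{Toda} on the left and \eqref{P} on the right, we get
$$G_\alpha\,(k+s\theta)\frac{\Phi_k}{R}+(\alpha+1)\Phi_kR=(\alpha+1)\Phi_kR+k\,\Phi^+_{k-1}R^+.$$
Hence $(k+s\theta)(\Phi_k/R)=k\Phi^+_{k-1}/R=k(k+\alpha)K_{0,k-1}/R^2$, as required. It follows that $S(\lambda)=(1-\lambda M_\alpha)^{-1}$. Comparing residues in \eqref{S}, we see that $e_n$ is an eigenvector of $M_\alpha$ with eigenvalue $1/p_n$.

We have $|K_{kk}(\lambda)|\leq\|S(\lambda)\|/(\alpha+1)$. So \eqref{P} and Cauchy's estimates give $\Phi_k=O(\sqrt{k+1})$, locally uniformly off $\{p_n\}$. Therefore the series
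$$\psi(a,z):=\sum_{k\geq0}\frac{(-z^2/4)^k}{k!\,(\alpha+1)_k}\,\psi_k(a)$$
converges locally uniformly away from the points $a_n$, where it has at most simple poles. By \eqref{reca}, for small $a>0$,
$$\frac{\psi(a,z)}{\phi(a)}=1-z^2\int_0^a\frac1{\phi(b)^2}\Big(\int_0^b\phi\,\psi(\cdot,z)\Big)\d b.$$
This Volterra equation is equivalent to the initial value problem in Theorem \ref{ThmE}, and it has only one solution with $\psi/\phi$ bounded near $0$.

By \eqref{pp}, the residue of $\psi_k$ at $a_n$ is $C_n\,a_n^{2k}\langle t^k,e_n\rangle_\alpha$, with $C_n\neq0$ independent of $k$. Hence
$$\operatorname*{Res}_{a=a_n}\psi(a,z/a_n)=C_n\int_0^1e_n(t)\,A_\alpha(z\sqrt t)\,t^\alpha\,\d t.$$
This is a non-zero multiple of the eigenfunction $\mc F_\alpha e_n$.

\section{Sum rules: proof of Theorem \ref{ThmS}}

\subsection{Power sums}
Let $g:=\theta R/R$. Near the origin $g(\lambda)=\sum_{k\geq1}\eta_k\lambda^k$, and in general
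$$g(\lambda)=\sum_j(-1)^j\frac{\lambda}{\lambda-\lambda_j}=\sum_n\int_{\lambda_{2n-1}}^{\lambda_{2n}}\frac{\lambda\,\d t}{(t-\lambda)^2}.$$
Since $|t-\lambda|\geq(t+|\lambda|)\sigma$, we have $|g|\leq\sigma^{-2}$. By \eqref{B}, near $\lambda_j$,
$$g(\lambda)^2=\frac{\lambda_j^2}{(\lambda-\lambda_j)^2}+\frac{(1+b_j)\lambda_j}{\lambda-\lambda_j}+O(1).$$
Let $\chi(w):=(1-w/r)^4$ and integrate $g(w)^2\chi(w)w^{-k-1}$ over a circle $|w|=r$ avoiding the poles. The integral is $O(r^{-k})$, and so
$$\sum_{\lambda_j<r}\lambda_j^{-k}\big((k-b_j)\chi(\lambda_j)-\lambda_j\chi'(\lambda_j)\big)=\sum_{i=1}^{k-1}\eta_i\eta_{k-i}+O(1/r).$$
Here $k-b_j=\big(2sk-1+(-1)^j(2\alpha+1)\big)/(2s)$. The alternating part of the sum is bounded, because $\lambda_j^{-k}\chi(\lambda_j)$ decreases, and $0\leq-\lambda_j\chi'(\lambda_j)\leq4\lambda_j/r$. If $2sk>1$ we deduce first that $\zeta_k<\infty$. Then (i) follows by dominated convergence.

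\subsection{The potential}
With $\lambda=a^{2s}$ we have $a\phi'/\phi=\alpha+\frac12+2sg$, and hence
$$a^2V(a)=\alpha^2-\tfrac14+4s\big(\alpha g+sg^2+s\,\theta g\big).$$
By (i), for $2sk>1$ the coefficient of $\lambda^k$ on the right is
$$2s(2sk-1)(\zeta_k+\eta_k)=4s(2sk-1)\sum_mp_m^{-k}.$$
If $s=\frac12$, the coefficient of $\lambda$ is $(2\alpha+1)\eta_1=2/\pi$, by \eqref{N}. Summing the series and continuing analytically gives the formulas for $V$ in (ii) and (iii).

Put $\tau=a-a_n$. By \eqref{loc}, $\phi=c\,\tau^{-1}(1+c_2\tau^2+c_3\tau^3+O(\tau^4))$, and therefore
$$V=2\tau^{-2}-2c_2+O(\tau^2).$$
So the coefficient of $\tau$ in $V$ vanishes. For $s=\frac12$ this is the equation in (iii). For $s>\frac12$ it says that
$$\alpha^2-\tfrac14+a^3\partial_a^3\Big(\log\frac{a^{2s}-p_n}{a-a_n}+\sum_{m\neq n}\log(1-a^{2s}/p_m)\Big)\Big|_{a=a_n}=0.$$
By direct differentiation, the first logarithm contributes $(2s-1)(3-2s)/4$, and the $m$-th term contributes $4s$ times the $m$-th summand in (ii). This gives the equation in (ii) and completes the proof.

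\end{document}
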